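\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\g}{U_q\mathfrak g}
\newcommand{\su}{U_q\mathfrak{su}(1,1)}
\newcommand{\usu}{U_q\mathfrak{su}\langle\boldsymbol\iota\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\tilde{\mathcal H}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\FX}{\mathit{Func}(X)_q}
\newcommand{\M}{\mathfrak M}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\z}{\hat z}
\newcommand{\y}{\hat y}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Laurent Monomials And Quantum Orbit Method}
\author{Claude}
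\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the main results of Korogodsky's quantum
orbit method: the existence of the quantum moment map, the
realization of the series of $*$-representations of $\su$ on quantum
hyperboloids, and the criterion of unitarizability for the degenerate
series of type $A$. The proof uses one action of the quantum
Heisenberg algebra on Laurent monomials. In that basis the invariant
Hermitian form is a product of functions of one variable, so that no
invariant integral is needed.
\end{abstract}

\maketitle

\section{Introduction}

The orbit method of A.~Kirillov and B.~Kostant attaches unitary
representations of a Lie group to its coadjoint orbits. It misses the
complementary series, even for $SU(1,1)$. L.~Korogodsky \cite{K} found
that this series is recovered after quantization. He mapped $\g$ to an
extended quantum Heisenberg algebra by a quantum moment map, in the
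sense of J.-H.~Lu \cite{Lu}, and pulled back induced modules along it.
The complementary series appears when a geometric progression of
eigenvalues steps over the gap between the two sheets of a quantum
hyperboloid.

His construction consists of the moment map \cite[Theorem 4.1]{K}, the
realization of the series of $\su$ \cite[Theorems 6.1, 6.2]{K}, and a
criterion of unitarizability for the series $A$
\cite[Theorem 7.1]{K}. We prove all of these, as Theorems
\ref{J-gen}--\ref{J-A}, \ref{rank1}--\ref{series} and \ref{main}
respectively. Only definitions are taken from \cite{K}. Some formulas
and statements there need correction or interpretation, and the
Appendix lists the changes.

The original argument passes through a PBW theorem, quantum
polarizations and an invariant integral, whose positivity supplies the
scalar product. The later approach by induction of $*$-representations
\cite{SS,KT} asks that a character be non-negative on all Hermitian
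squares, and then divides by a null space. We avoid both by staying in
the Heisenberg algebra. Its generators shift the exponents
$m_0,\dots,m_n$ of a Laurent monomial one at a time, and the invariant
form separates into a product $h_0(m_0)\cdots h_n(m_n)$. The
inequalities of \cite{K} say exactly that this product keeps its sign
between neighboring weights. On the ordinary monomials the same
formulas give the moment map, with no need to check the Serre
relations.

The ingredients have a history. The Heisenberg relations are a
homogeneous form of those of W.~Pusz and S.~Woronowicz \cite{PW}, and
in type $A$ the moment map is T.~Hayashi's oscillator map \cite{H}.
Modules of Laurent monomials were used by G.~Benkart, D.~Britten and
F.~Lemire \cite{BBL}, and their unitarity was studied by G.~Tomasini
\cite{T}. The quantum modules, and their simplicity, are in the work of
V.~Futorny, J.~Hartwig and E.~Wilson \cite{FHW}. See \cite{MT} for
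$*$-representations of algebras of this kind, and \cite{DC} for the
inner action on Podle\'s spheres. In rank one, our recursion for the
norms is the standard one behind the classification in \cite{VK,M,BK}.
We claim no novelty for these devices, only for the short route through
them to the theorems of \cite{K}.

\section{Quantum Heisenberg Algebras}

We fix a real $q$ with $0<|q|<1$. Let $V$ be a finite-dimensional
simple $\g$-module. The quantum Heisenberg algebra $\cH$ of
\cite[Definition 2.1]{K} is a quotient of the tensor algebra of
$V\oplus V^*$. By construction it is a $\g$-module algebra, graded by
$\deg V=1$, $\deg V^*=-1$, with a distinguished invariant element $C$
of degree $0$. The action preserves the degree. The \emph{Fock module}
is
\[ W=\cH/\bigl(\cH V^*+\cH(C-1)\bigr). \]

Except in Theorem \ref{J-gen} and the remark after it, we take
$\mathfrak g=\mathfrak{sl}(n+1)$ and the defining representation $V$.
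Then $U=\g$ has generators $E_i,F_i,K_i^{\pm1}$ $(1\le i\le n)$, with
commuting $K_i$, the Serre relations, and
\begin{gather*}
K_iE_j=q^{-a_{ij}}E_jK_i,\quad K_iF_j=q^{a_{ij}}F_jK_i,\quad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q^{-1}-q},\\
\Delta E_i=E_i\otimes1+K_i^{-1}\otimes E_i,\quad
\Delta F_i=F_i\otimes K_i+1\otimes F_i,\quad \Delta K_i=K_i\otimes K_i.
\end{gather*}
The algebra $\cH$ is generated by $c=C/(q^{-1}-q)$, a basis
$z_0,\dots,z_n$ of $V$ on which
\[ E_iz_j=\delta_{ij}z_{j-1},\quad F_iz_j=\delta_{i-1,j}z_{j+1},\quad
K_iz_j=q^{\delta_{ij}-\delta_{i-1,j}}z_j, \]
and the dual basis $\z_0,\dots,\z_n$ of $V^*$. Put
$x_j=qc+\sum_{k\ge j}z_k\z_k$ for $0\le j\le n+1$. The defining
relations are $z_ic=q^2cz_i$, $c\z_i=q^2\z_ic$ and
\begin{gather}
z_iz_j=qz_jz_i,\quad \z_j\z_i=q\z_i\z_j\quad(i<j),\qquad
z_i\z_j=q\z_jz_i\quad(i\ne j),\label{r1}\\
z_i\z_i=x_i-x_{i+1},\qquad \z_iz_i=x_i-q^{-2}x_{i+1}.\label{r2}
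\end{gather}
By \eqref{r1}, $z_ix_j=q^2x_jz_i$ for $i<j$. Computing $z_i\z_iz_i$ in
two ways shows that $z_i$ commutes with $x_i$, and then \eqref{r1}
shows that it commutes with $x_j$ for all $j\le i$. The same holds for
$\z_i$, with $q^{-2}$ in place of $q^2$. Hence the $x_j$ commute. We
adjoin their square roots.

\begin{defn}
The algebra $\tH$ is generated by $z_i,\z_i$ and commuting invertible
elements $w_0,\dots,w_{n+1}$. Its relations are \eqref{r1} and
\eqref{r2}, with $x_j=w_j^2$, and
\begin{equation}\label{r3}
z_iw_j=qw_jz_i,\quad w_j\z_i=q\z_iw_j\quad(i<j),\qquad
[z_i,w_j]=[\z_i,w_j]=0\quad(i\ge j).
\end{equation}
It is graded by \emph{length}, each of $z_i,\z_i,w_j$ having length $1$.
\end{defn}

For $a\in\Z^{n+1}$, let $z^{(a)}$ be the ordered product over $i$ of
$z_i^{a_i}$ (if $a_i\ge0$) or $\z_i^{-a_i}$ (if $a_i<0$). Collect
letters of equal index by \eqref{r1}, cancel by \eqref{r2}, and move
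the $w_j$ to the right. This writes any element of $\tH$ as a finite
sum
\begin{equation}\label{nf}
\sum_az^{(a)}p_a(w_0,\dots,w_{n+1})
\end{equation}
with Laurent polynomials $p_a$. The same works in $\cH$, with
polynomials in the $x_j$.

Now fix $\omega_0,\dots,\omega_{n+1}\in\C^\times$ and put
$\chi_j=\omega_j^2$. For $m=(m_0,\dots,m_n)\in\Z^{n+1}$ write
\[ \sigma_j=m_0+\dots+m_{j-1},\qquad \lambda_j=q^{-2\sigma_j}\chi_j,
\qquad b_i(k)=\chi_i-q^{-2k}\chi_{i+1}, \]
with $\sigma_0=0$, and let $\one_i$ be the unit vectors. The basis
vector $e_m$ below plays the role of the Laurent monomial
$z_0^{m_0}\cdots z_n^{m_n}$.

\begin{prop}
The following formulas define an $\tH$-module with basis
$\{e_m\}_{m\in\Z^{n+1}}$:
\begin{equation}\label{act}
w_je_m=q^{-\sigma_j}\omega_je_m,\quad
z_ie_m=q^{-\sigma_i}e_{m+\one_i},\quad
\z_ie_m=q^{-\sigma_i}b_i(m_i)e_{m-\one_i}.
\end{equation}
\end{prop}

\begin{proof}
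The operator $z_i$ raises, and $\z_i$ lowers, $\sigma_j$ by one if
$i<j$. They leave $\sigma_j$ unchanged if $i\ge j$, and $m_j$ unchanged
if $i\ne j$. This gives \eqref{r1} and \eqref{r3}. The relations
\eqref{r2} are the identities
\begin{equation}\label{bl}
q^{-2\sigma_i}b_i(m_i)=\lambda_i-\lambda_{i+1},\qquad
q^{-2\sigma_i}b_i(m_i+1)=\lambda_i-q^{-2}\lambda_{i+1}.\qedhere
\end{equation}
\end{proof}

The function $b_i$ has at most one integer zero $r$. If it has one, the
$e_m$ with $m_i\ge r$ span a submodule, and we let $B_i$ be whichever
of $\{k\ge r\}$ and $\{k<r\}$ contains $0$. Otherwise we let $B_i=\Z$.
Thus the $e_m$ with $m$ in the box $B=B_0\times\dots\times B_n$ form a
basis of a subquotient $N$. It is given by \eqref{act} with $e_m=0$ for
$m\notin B$. Note that if one of $k-1,k$ lies in $B_i$, then both do
exactly when $b_i(k)\ne0$.

\begin{exmp}\label{fock}
Let all $\omega_j$ equal $t=|q|(1-q^2)^{-1/2}$. Then
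$B=\Z_{\ge0}^{n+1}$, $\z_ie_0=0$, $Ce_0=e_0$, and
$e_m=z_0^{m_0}\cdots z_n^{m_n}e_0$. Since the ordered monomials in the
$z_i$ span $W$, the natural map $W\to N$ is an isomorphism. So $\tH$
acts in $W$.
\end{exmp}

\begin{lem}\label{faith}
An element of $\tH$ which is homogeneous in length and annihilates $W$
is zero. The same is true in $\cH$, which therefore embeds in $\tH$.
\end{lem}

\begin{proof}
Write the element as \eqref{nf} with homogeneous $p_a$. If all $m_i$
are large, each $z^{(a)}e_m$ that occurs is a nonzero multiple of
$e_{m+a}$. So $p_a(1,u_0,u_0u_1,\dots,u_0\cdots u_n)=0$ for
$u_i=q^{-m_i}$. The $u_i$ range independently over infinite sets, so
this holds identically, and $p_a=0$ by homogeneity.
\end{proof}

Finally, choose signs $\iota_0,\dots,\iota_n$ and put
$\eta_i=\iota_{i-1}\iota_i$. The real form $\usu$ of $U$ and the
involution of $\tH$ are given by
\begin{equation}\label{star}
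K_i^*=K_i,\quad E_i^*=\eta_iqK_i^{-1}F_i,\qquad
z_i^*=\iota_i\z_i,\quad w_j^*=w_j.
\end{equation}

\section{Quantum Moment Map}

A \emph{quantum moment map} is a morphism of module algebras whose
source is $\g$ with the adjoint action
$a\cdot b=\sum a_{(1)}bS(a_{(2)})$. For general $\mathfrak g$ and $V$,
the extended Heisenberg algebra is identified in \cite{K} with
$\End W$, and we take this as its definition. Then $\FX$ is the
subalgebra of operators that preserve the degree.

The left ideal defining $W$ is graded and $\g$-stable. So $\g$ acts in
$W$ by degree-preserving operators $\rho(a)$. Let $\pi$ denote the
action of $\cH$ in $W$.

\begin{thm}\label{J-gen}
For any $\mathfrak g$ and $V$, the formula
$a\cdot T=\sum\rho(a_{(1)})T\rho(Sa_{(2)})$ extends the action on
$\pi(\cH)$ to a module algebra structure on $\End W$. There is a unique
homomorphism $J:\g\to\FX$ that induces the action of $\g$ in $W$, and
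it is a quantum moment map.
\end{thm}

\begin{proof}
The Leibniz rule in $\cH$ gives
$\rho(a)\pi(f)=\sum\pi(a_{(1)}\cdot f)\rho(a_{(2)})$. By the antipode
axiom,
\begin{equation}\label{cov}
\pi(a\cdot f)=\sum\rho(a_{(1)})\pi(f)\rho(Sa_{(2)}),
\end{equation}
which is the first assertion. The only possible $J$ is $\rho$, and
$\rho(a\cdot b)=a\cdot\rho(b)$ because $\rho$ is multiplicative.
\end{proof}

\begin{rem}
Simplicity of $W$ was not used. When $W$ is simple, $\pi(\cH)$ is dense
in $\End W$ for pointwise convergence, by Schur's lemma in countable
dimension and Jacobson's density theorem. The above extension of the
action is then the only continuous one.
\end{rem}

In type $A$ we need more, since $J$ must act in modules other than $W$.
Put
\[ y_i=z_{i-1}\z_i,\quad \y_i=z_i\z_{i-1},\quad s_i=w_{i-1}w_{i+1},\quad
\alpha_i=\one_{i-1}-\one_i\qquad(1\le i\le n). \]
Let $\cF^0\subset\tH$ be generated by the $x_j^{\pm1}$ and $s_i$, and
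let $\cF$ be generated by $\cF^0$ and the $z_i\z_j$. From now on $\FX$
denotes the part of $\cF$ of length $0$. Its elements are invariant
under the rescalings
$(z_i,\z_i,w_j)\mapsto(\beta z_i,\bar\beta\z_i,|\beta|w_j)$.
By \eqref{act},
\begin{equation}\label{yact}
\begin{aligned}
y_ie_m&=q^{-\sigma_{i-1}-\sigma_i}\,b_i(m_i)\,e_{m+\alpha_i},\\
\y_ie_m&=q^{1-\sigma_{i-1}-\sigma_i}\,b_{i-1}(m_{i-1})\,e_{m-\alpha_i}.
\end{aligned}
\end{equation}

\begin{thm}\label{J-A}
There is a unique homomorphism $J:U\to\FX$ that induces the action of
$U$ in $W$. It is given by
\begin{equation}\label{J}
J(E_i)=\frac{x_i^{-1}y_i}{q^2-1},\qquad
J(F_i)=\frac{q\,s_i^{-1}\y_i}{q^2-1},\qquad J(K_i)=s_i^{-1}x_i.
\end{equation}
The action $a\cdot f=\sum J(a_{(1)})fJ(Sa_{(2)})$ on $\tH$ extends the
action on $\cH$, and $J$ is a quantum moment map which respects the
involutions \eqref{star}.
\end{thm}

\begin{proof}
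Put $[k]=(1-q^{-2k})/(1-q^{-2})$. The Leibniz rule gives
$E_i\cdot z_i^k=[k]z_{i-1}z_i^{k-1}$ and
$F_i\cdot z_{i-1}^k=[k]z_{i-1}^{k-1}z_i$. Hence in $W$
\[ \rho(E_i)e_m=q^{m_{i-1}}[m_i]e_{m+\alpha_i},\qquad
\rho(F_i)e_m=q^{m_i}[m_{i-1}]e_{m-\alpha_i}, \]
and $\rho(K_i)e_m=q^{m_i-m_{i-1}}e_m$. The elements \eqref{J} act in
the same way. Indeed, substitute into \eqref{yact} the value
$b_i(k)=t^2(1-q^{-2})[k]$, the eigenvalue $t^2q^{-2\sigma_i-2}$ of
$x_i$ on $e_{m+\alpha_i}$, and the eigenvalue
$t^2q^{-\sigma_{i-1}-\sigma_{i+1}}$ of $s_i$ on $e_{m-\alpha_i}$ and
$e_m$.

These elements have length $0$. By Lemma \ref{faith}, they satisfy all
the relations of $U$, and they are the only elements of length $0$ that
act in this way. The same lemma turns \eqref{cov} into an identity in
$\tH$ for every homogeneous $f\in\cH$. So the inner action extends the
given one, and $J(a\cdot b)=a\cdot J(b)$ as before. Lastly,
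$J(K_i)^*=J(K_i)$, while $y_i^*=\eta_i\y_i$ and
$\y_ix_i^{-1}=q^2x_i^{-1}\y_i$ give
$J(E_i)^*=\eta_iqJ(K_i^{-1}F_i)$.
\end{proof}

\begin{rem}
No other extension to $\tH$ has the $K_i$ fixing the $w_j$. For if
$u=E_i\cdot w_j$, then $uw_j+w_ju=E_i\cdot x_j$. This determines $u$,
since conjugation by $w_j$ has only powers of $q$ as eigenvalues, and
none of them is $-1$. The same applies to $F_i$.
\end{rem}

\section{Simple Weight Modules}

Let $Q=\{m\in B\mid m_0+\dots+m_n=0\}$. The $e_m$ with $m\in Q$ span an
$\cF$-submodule $\Pi\subset N$, and $U$ acts in $\Pi$ through $J$. Call
$m$ and $m+\alpha_i$ \emph{neighbors} if both lie in $Q$. Let $\chi(f)$
be the coefficient of $e_0$ in $fe_0$. On $\cF^0$ this is a character,
and every character arises from some $\omega$.

\begin{prop}\label{simple}
Any two points of $Q$ are joined by a chain of neighbors, and $\Pi$ is
a simple $U$-module. As an $\cF$-module, it is the unique simple
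quotient of $\cF\otimes_{\cF^0}\C_\chi$. It is the whole induced module
if no $b_i$ has an integer zero.
\end{prop}

\begin{proof}
Since $B$ is a box, any two points of $Q$ are joined within $Q$ by
steps $m\to m+\one_i-\one_j$. If some $k$ lies strictly between $i$ and
$j$, then $B_k$ contains $m_k+1$ or $m_k-1$. Accordingly the step can
be split at $m+\one_k-\one_j$ or at $m+\one_i-\one_k$. Induction on
$|i-j|$ gives a chain of neighbors.

The eigenvalue of $K_i$ on $e_m$ is a constant times
$q^{m_i-m_{i-1}}$, and these eigenvalues determine $m\in Q$. So a
nonzero submodule contains some $e_m$. By \eqref{yact}, $E_i$ and $F_i$
pass between neighbors with nonzero coefficients, so it contains all of
them.

By the reduction \eqref{nf}, the induced module is spanned by the
vectors $z^{(a)}\otimes1$ with $\sum a_i=0$. These have distinct joint
eigenvalues for the $x_j$. Hence every proper submodule lies in the
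span of those with $a\ne0$, and there is only one simple quotient. The
map $f\otimes1\mapsto fe_0$ identifies it with $\Pi$. If no $b_i$ has
an integer zero, each $z^{(a)}e_0$ is a nonzero multiple of $e_a$, so
the map is injective.
\end{proof}

A Hermitian form is \emph{invariant} if $(fu,v)=(u,f^*v)$. A module is
\emph{unitarizable} if it has a positive definite invariant form. Its
operators then have densely defined adjoints, so they are closable, and
we get a $*$-representation in the completion. We call it
\emph{irreducible} if every bounded operator commuting with the
closures is a scalar.

\begin{lem}\label{hilb}
Suppose that $\Pi$ is unitarizable over $\usu$, and normalize
$(e_0,e_0)=1$. Then the $e_m$ are orthogonal, the form is unique, and
$(fe_0,ge_0)=\chi(g^*f)$ for $f,g$ in any $*$-algebra for which it is
invariant. The $*$-representation is irreducible. The spectrum of
$x_j$ is the closure of its set of eigenvalues in $\Pi$.
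\end{lem}

\begin{proof}
The $K_i$ are symmetric and separate the $e_m$. This gives
orthogonality, and with it the formula for the form. The equation
$(E_ie_m,e_{m+\alpha_i})=(e_m,E_i^*e_{m+\alpha_i})$ fixes the ratio of
the norms of neighbors, so the form is unique. The closures of $K_i$
and $x_j$ are diagonal in an orthogonal basis, which gives the
spectrum. It also shows that the joint eigenspaces of the closed $K_i$
are the lines $\C e_m$. A bounded operator commuting with the closures
preserves these lines. It therefore restricts to an endomorphism of the
simple module $\Pi$ with an eigenvector, and is a scalar.
\end{proof}

Arbitrary functions of the $x_j$ act diagonally on the $e_m$. Adjoining
them, as is done in \cite{K}, affects neither unitarizability nor
irreducibility.

\section{Irreducible $*$-Representations Of $\su$}

Let $n=1$ and $\boldsymbol\iota=(-1,1)$, and drop the index $1$. Fix
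$c_0,d_0$ with $c_0d_0=1$, either real or complex conjugate. The
quantum hyperboloid $\cA=\mathit{Func}(X_{c_0,d_0})_q$ is generated by
$x^{\pm1},y,\y$, with $x^*=x$, $y^*=-\y$ and
\begin{equation}\label{hyp}
\begin{gathered}
yx=q^2xy,\qquad \y x=q^{-2}x\y,\\
\y y=-(q^{-1}x-c_0)(q^{-1}x-d_0),\qquad y\y=-(qx-c_0)(qx-d_0).
\end{gathered}
\end{equation}

\begin{prop}\label{onto}
For $s=\pm1$, the formulas \eqref{J} define a surjective
$*$-homomorphism $J:\su\to\cA$. The Casimir element
$\Omega=(q^{-1}-q)^2FE+q^{-1}K+qK^{-1}$ is mapped to $s(c_0+d_0)$.
\end{prop}

\begin{proof}
The first line of \eqref{hyp} gives the relations of $K$ with $E$ and
$F$. The second line says that the images of $E,F,K$ satisfy
\begin{align*}
(q^{-1}-q)^2FE&=s(c_0+d_0)-q^{-1}K-qK^{-1},\\
(q^{-1}-q)^2EF&=s(c_0+d_0)-qK-q^{-1}K^{-1}.
\end{align*}
The difference is the relation for $[E,F]$. The involutions agree as in
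Theorem \ref{J-A}, and \eqref{J} can be solved for $x,y,\y$.
\end{proof}

Take a real $\nu\ne0$ and $(\chi_0,\chi_1,\chi_2)=(q^{-1}d_0,\nu,qc_0)$,
with $\omega_0\omega_2=s$. Write $\Pi_\nu$ for $\Pi$, and put
$\nu_k=q^{-2k}\nu$ and $v_k=q^{k(k+1)/2}e_{(k,-k)}$. By \eqref{yact},
\begin{equation}\label{chain}
xv_k=\nu_kv_k,\quad yv_k=(q^{-1}\nu_k-c_0)v_{k+1},\quad
\y v_{k+1}=-(q^{-1}\nu_k-d_0)v_k.
\end{equation}
These operators satisfy \eqref{hyp}. As in Proposition \ref{simple},
$\Pi_\nu$ is the simple quotient of the $\cA$-module induced from
$x\mapsto\nu$. To find its eigenvalues, cut the progression
$\M_\nu=\{\nu_k\}_{k\in\Z}$ between $\nu_k$ and $\nu_{k+1}$ whenever
$\nu_k\in\{qc_0,qd_0\}$, and keep the piece that contains $\nu$.

\begin{thm}\label{rank1}
\textup{(1)} Let $0<c_0\le d_0$, and let $\M_\nu$ contain neither
$qc_0$ nor $q^{-1}d_0$. Then $\Pi_\nu$ is unitarizable if and only if
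no point of $\M_\nu$ lies between $qc_0$ and $qd_0$.

\textup{(2)} If $c_0=\bar d_0$ is not real, then $\Pi_\nu$ is
unitarizable.

\textup{(3)} If $0<c_0\le d_0$ and $\nu$ belongs to
$\M_+=\{c_0q^{2k+1}\}_{k\ge0}$ or to $\M_-=\{d_0q^{-2k-1}\}_{k\ge0}$,
then $\Pi_\nu$ is unitarizable.

In each case the scalar product is $(fv_0,gv_0)=\chi(g^*f)$, and the
$*$-representation of $\cA$ is irreducible. The spectrum of $x$ is
$\M_\nu\cup\{0\}$ in \textup{(1)} and \textup{(2)}. In \textup{(3)} it
is $\M_+\cup\{0\}$ or $\M_-$ respectively.
\end{thm}

\begin{proof}
An invariant form must be diagonal. By \eqref{chain}, a diagonal form
is invariant exactly when, for all neighbors,
\[ (v_{k+1},v_{k+1})=\frac{\nu_k-q\bar d_0}{\nu_k-qc_0}\,(v_k,v_k). \]
So $\Pi_\nu$ is unitarizable if and only if these fractions are
positive. In (1) there is no cut, and a fraction is negative exactly
when $\nu_k$ lies between $qc_0$ and $qd_0$. In (2) there is no cut,
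and every fraction equals $1$. In (3) the piece containing $\nu$ is
$\M_+$ or $\M_-$. For neighbors in it we have $|\nu_k|<|q|c_0$ or
$|\nu_k|>|q|d_0$ respectively, so the fractions are positive. The rest
follows from Lemma \ref{hilb} and Proposition \ref{onto}.
\end{proof}

To name the representations, let $q>0$ and choose
$s=\operatorname{sign}\nu$, so that $K$ is positive. Write
$\Omega=q^{2l+1}+q^{-2l-1}$, and write the eigenvalues of $K$ as
$q^{2(k+\epsilon)}$ with $k\in\Z$ and $|\epsilon|\le\frac12$. The
terminology is the following (cf.\ \cite{VK,M,BK}). When all $k\in\Z$
occur, the series is \emph{principal} if $|\Omega|<2$, \emph{strange}
if $\Omega<-2$, and \emph{complementary} if $-\frac12<l<0$ and
$|\epsilon|<|l|$. At $\Omega=\pm2$ the principal series meets the other
two. The \emph{holomorphic} and \emph{anti-holomorphic discrete} series
have a weight vector killed by $E$ and by $F$ respectively.

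\begin{thm}\label{series}
Composition with $J$ takes irreducible $*$-representations of $\cA$ to
irreducible $*$-representations of $\su$. Case \textup{(1)} of Theorem
\ref{rank1} gives the complementary series for $\nu>0$ and the strange
series for $\nu<0$, the cone $c_0=d_0$ giving their endpoints. Case
\textup{(2)} gives the principal series. Case \textup{(3)} gives the
holomorphic discrete series for $\M_+$ and the anti-holomorphic one for
$\M_-$.
\end{thm}

\begin{proof}
The first assertion holds because $J$ is onto. In case (1) with
$\nu>0$, we have $c_0=q^{2l+1}$ with $l\ge-\frac12$. The progression
avoids $[qc_0,qd_0]$ exactly when $\epsilon+\Z$ avoids $[-l,l+1]$, that
is, when $|\epsilon|<-l$. For $\nu<0$ there is no restriction, and
$\Omega=-(c_0+d_0)\le-2$. In case (2),
$\Omega=2s\operatorname{Re}c_0$ with $|c_0|=1$ and $c_0\ne\pm1$. In
case (3), $E$ kills the vector with $x=qc_0$ and $F$ kills the vector
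with $x=q^{-1}d_0$.
\end{proof}

Thus the ``tunnel effect'' of \cite{K} comes from a single fraction,
whose numerator and denominator change sign in the same step.

\section{Degenerate Series Of Irreducible $*$-Representations}

Let $n$ and $\boldsymbol\iota$ be arbitrary. Suppose that the $\chi_j$
are real and that $\chi_{i-1}\chi_{i+1}>0$ for $1\le i\le n$. For real
$\chi_j$ this says that the $K_i$ have real eigenvalues, as they must
in a $*$-representation. Define real nonzero functions $h_i$ on $B_i$
by
\[ h_i(0)=1,\qquad h_i(k)=\iota_ib_i(k)\,h_i(k-1)\quad(k-1,k\in B_i). \]

\begin{prop}\label{form}
The Hermitian form in which the $e_m$ are orthogonal and
\[ (e_m,e_m)=h(m)=h_0(m_0)h_1(m_1)\cdots h_n(m_n) \]
is $\cF$-invariant on $N$, and hence on $\Pi$.
\end{prop}

\begin{proof}
The operators $x_j$ and $s_i$ are diagonal and real. If $m$ and
$m-\one_i$ lie in $B$, then
\[ (z_ie_{m-\one_i},e_m)=q^{-\sigma_i}h(m)
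=q^{-\sigma_i}\iota_ib_i(m_i)h(m-\one_i)
=(e_{m-\one_i},\iota_i\z_ie_m). \]
All other matrix entries vanish on both sides. So $\iota_i\z_i$ is
adjoint to $z_i$.
\end{proof}

\begin{thm}\label{main}
The module $\Pi$ defines an irreducible $*$-representation of $\usu$ if
and only if, for $1\le i\le n$ and $m\in Q$,
\begin{equation}\label{ineq}
\eta_i\frac{\lambda_{i-1}-\lambda_i}{\lambda_i-q^{-2}\lambda_{i+1}}>0,
\qquad
\eta_i\frac{q^2\lambda_{i-1}-\lambda_i}{\lambda_i-\lambda_{i+1}}>0.
\end{equation}
Each inequality is imposed where its numerator and denominator are
nonzero, that is, where $m-\alpha_i\in Q$ for the first and
$m+\alpha_i\in Q$ for the second.
\end{thm}

\begin{proof}
The last sentence follows from \eqref{bl} and the definition of $B$.
An invariant scalar product has the same ratios between neighbors as
$h$, by the proof of Lemma \ref{hilb}. Since $h(0)=1$ and $Q$ is
connected, $\Pi$ is unitarizable if and only if these ratios are all
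positive. By \eqref{bl}, they are
\[ \frac{h(m+\alpha_i)}{h(m)}
=\eta_i\frac{b_{i-1}(m_{i-1}+1)}{b_i(m_i)}
=q^{-2m_{i-1}-2}\,\eta_i
\frac{q^2\lambda_{i-1}-\lambda_i}{\lambda_i-\lambda_{i+1}}. \]
Their positivity is the second inequality. The first inequality at $m$
is the second one at $m-\alpha_i$, where $\lambda_i$ is replaced by
$q^2\lambda_i$. Irreducibility follows from Lemma \ref{hilb}.
\end{proof}

\begin{exmp}
Let $\boldsymbol\iota=(-1,1,\dots,1)$ and
$\chi_0>\chi_1=\dots=\chi_{n+1}=1$. Then $Q$ consists of the $m$ with
$m_1,\dots,m_n\ge0$ and $m_0=-(m_1+\dots+m_n)$, and
\[ h(m)=\prod_{i=1}^n\prod_{k=1}^{m_i}(q^{-2k}-1)\Big/
\prod_{k=0}^{-m_0-1}(\chi_0-q^{2k})>0. \]
This gives a family of irreducible highest weight $*$-representations
of $U_q\mathfrak{su}(1,n)$.
\end{exmp}

\section{Appendix: Comparison With The Original Statements}

The statements above differ from those printed in \cite{K} in the
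following points.

\begin{enumerate}
\item For general $V$, the extended algebra is described in \cite{K}
both as $\End W$ and by adjoining functions of the
$U_q\mathfrak h$-invariant elements, which are said to be diagonal on
monomials. The second description is not always available: a vector of
weight zero in $V$ is invariant but raises the degree. Theorem
\ref{J-gen} uses the first description. Theorem \ref{J-A} uses the
second, in the case to which \cite{K} applies the moment map.

\item In \cite[Examples 4.1, 4.2]{K} the denominators of $J(E_i)$ and
$J(F_i)$ are interchanged, and the constants do not give the relation
for $[E_i,F_i]$. The correct formulas are \eqref{J}, and the correct
value of the Casimir element is in Proposition \ref{onto}.

\item The printed involution $E_i\mapsto K_i^{-2}F_i$ is not compatible
with the comultiplication, and is replaced by \eqref{star}. For the
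one-sheet hyperboloids, $y^\star=-y$ should read $y^\star=-\y$. The
sign written $\iota_i$ in \cite[Theorem 7.1]{K} is our $\eta_i$.

\item When the lattice of eigenvalues is truncated, as in
\cite[Theorem 6.1(3), Example 7.1]{K}, the induced module must be read
as its simple quotient. Then $\nu$ must be taken in $\M_\pm$, and an
inequality is omitted where the corresponding step leaves $Q$. With no
truncation, $\Pi$ is the induced module and \eqref{ineq} is imposed at
every point, as printed.

\item The automorphisms $I$ of \cite{K} change the signs of the $s_i$,
up to conjugation by the operators $e_m\mapsto(-1)^{\sigma_i}e_m$.
Theorem \ref{main} holds for every choice of these signs, and does not
require $\chi_i>0$.
\end{enumerate}

\begin{thebibliography}{FHW}

\bibitem[BBL]{BBL} G. Benkart, D. Britten, F. Lemire,
\emph{Modules with bounded weight multiplicities for simple Lie
algebras}, Math. Z. \textbf{225} (1997), 333--353.

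\bibitem[BK]{BK} I. M. Burban, A. U. Klimyk,
\emph{Representations of the quantum algebra $U_q(su_{1,1})$},
J. Phys. A \textbf{26} (1993), 2139--2151.

\bibitem[DC]{DC} K. De Commer,
\emph{Equivariant Morita equivalences between Podle\'s spheres},
arXiv:1102.4990.

\bibitem[FHW]{FHW} V. Futorny, J. Hartwig, E. Wilson,
\emph{Irreducible completely pointed modules of quantum groups of type
$A$}, arXiv:1404.0305.

\bibitem[H]{H} T. Hayashi,
\emph{$q$-Analogues of Clifford and Weyl algebras: spinor and
oscillator representations of quantum enveloping algebras},
Comm. Math. Phys. \textbf{127} (1990), 129--144.

\bibitem[K]{K} L. I. Korogodsky,
\emph{Complimentary series representations and quantum orbit method},
arXiv:q-alg/9708026.

\bibitem[KT]{KT} E. Koelink, H. Tyrrell,
\emph{Non-extremal weight modules for quantized universal enveloping
algebras}, arXiv:1908.08743.

\bibitem[Lu]{Lu} J.-H. Lu,
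\emph{Moment maps at the quantum level},
Comm. Math. Phys. \textbf{157} (1993), 389--404.

\bibitem[M]{M} T. Masuda, K. Mimachi, Y. Nakagami, M. Noumi,
Y. Saburi, K. Ueno,
\emph{Unitary representations of the quantum group $SU_q(1,1)$}, I, II,
Lett. Math. Phys. \textbf{19} (1990), 187--204.

\bibitem[MT]{MT} V. Mazorchuk, L. Turowska,
\emph{$*$-Representations of twisted generalized Weyl constructions},
Algebr. Represent. Theory \textbf{5} (2002), 163--186.

\bibitem[PW]{PW} W. Pusz, S. L. Woronowicz,
\emph{Twisted second quantization},
Rep. Math. Phys. \textbf{27} (1989), 231--257.

\bibitem[SS]{SS} Yu. Savchuk, K. Schm\"udgen,
\emph{Unbounded induced representations of $*$-algebras},
arXiv:0806.2428.

\bibitem[T]{T} G. Tomasini,
\emph{Integrability of weight modules of degree $1$},
J. Lie Theory \textbf{22} (2012).

\bibitem[VK]{VK} L. L. Vaksman, L. I. Korogodsky,
\emph{Spherical functions on the quantum group $SU(1,1)$ and the
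$q$-analogue of the Mehler--Fock formula},
Funct. Anal. Appl. \textbf{25} (1991), 48--49.

\end{thebibliography}

\end{document}
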